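\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\D}{\xrightarrow{\mathcal D}}
\newcommand{\Pto}{\xrightarrow{\mathbb P}}
\newcommand{\Op}{\mathrm O_{\mathbb P}}
\newcommand{\op}{\mathrm o_{\mathbb P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hth}{\widehat\theta}
\newcommand{\hs}{\widehat\sigma}

\title{Consistent long-run variance estimation and inference\\
under an invariance principle alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller (2007) proved that an invariance principle is too weak an assumption
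for consistent estimation of the long-run variance when the law of the data
may change with the sample size. We settle the case of a single infinite
sequence and find the opposite answer. An inverse-time weighted estimator with
no bandwidth is consistent for every sequence that obeys the invariance
principle, without stationarity, mixing or moment conditions. It is uniformly
consistent over any model in which the principle holds uniformly, and it
yields Gaussian and fixed-width intervals as efficient, to first order, as if
the variance were known. Almost sure consistency is impossible on this class.
When the accuracy of the Brownian approximation is prescribed, we determine the
minimax risk up to absolute constants. For general ergodic limits, a feature of
the limit law is consistently estimable if and only if it is weakly continuous,
and asymptotically exact intervals exist when both the rate and the limit law
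are unknown. An application covers unit-root INGARCH and critical Hawkes
processes.
\end{abstract}

\section{Introduction}

Standard errors for dependent data require an estimate of the long-run
variance. In time-series econometrics, steady-state simulation and stochastic
approximation, an analyst is often prepared to assume a functional central
limit theorem but has no credible description of the dependence behind it.

Consider estimators $\hth_1,\hth_2,\ldots$ of a real parameter $\theta$,
computed along one sequence of observations. The leading example is
$\hth_k=S_k/k$ with $S_k:=X_1+\cdots+X_k$. The invariance principle states that
\begin{equation}
\bigl(n^{-1/2}\lfloor nt\rfloor(\hth_{\lfloor nt\rfloor}-\theta)\bigr)_{t\in[0,1]}
\D(\sigma W_t)_{t\in[0,1]}\quad\text{in }D[0,1],
\label{eq:fclt}
\end{equation}
where $W$ is a standard Wiener process and $\sigma>0$. Our question is whether
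one estimator can be consistent for $\sigma$ for every sequence
satisfying~\eqref{eq:fclt}.

The available consistency theorems assume more. Kernel estimators are analyzed
under moment and weak-dependence conditions (Newey and West, 1987; Andrews,
1991), and subseries methods under mixing (Carlstein, 1986; Politis and Romano,
1994). The theory of batch means uses a strong approximation whose rate
restricts the batch size (Damerdji, 1994; Flegal and Jones, 2010). A second
literature assumes only~\eqref{eq:fclt} and gives up consistency, cancelling
$\sigma$ against a random normalizer. It includes standardized time series
(Schruben, 1983; Glynn and Iglehart, 1990), self-normalization (Kiefer et al.,
2000; Shao, 2010) and random scaling (Lee et al., 2022). M\"uller (2007) gave a
reason for this retreat. Any equivariant estimator that is consistent for
Gaussian white noise can be driven to an arbitrary value along a sequence of
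models with the same Brownian limit. Those models change with the sample size.
To our knowledge, the question for a fixed sequence has remained unanswered.

The answer affects what inference is possible. Intervals based on a random
normalizer have a random limiting length, whose mean is at least that of the
Gaussian interval (Glynn and Iglehart, 1990). The sequential stopping rules of
Glynn and Whitt (1992) take a consistent variance estimator as a hypothesis
additional to~\eqref{eq:fclt}.

A similar obstacle was recently removed for unit-root count processes, where
least squares gives the intercept a random limit. Lu (2026) and Lu and Isp\'any
(2026) restore consistency by giving observation $k$ the weight $1/k$, so that
all dyadic time scales count equally. We take this idea from them. Their
weighted law of large numbers rests on the martingale structure of the model,
and we show that the scaling limit alone suffices. Logarithmic averages also
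underlie the almost sure central limit theorem (Brosamler, 1988; Schatte, 1988;
Lacey and Philipp, 1990). The closest statistical work comes from that
tradition. Peligrad and Shao (1994) estimate $\sigma$ by logarithmic averages
for stationary mixing or associated sequences. Thangavelu (2005) and Denker and
Tabacu (2015) estimate quantiles in this way for independent observations.

In this paper, we answer the question affirmatively with an inverse-time
weighted median, and we show how far the answer can be pushed. We obtain the
minimax risk under a prescribed accuracy of the Brownian approximation; it is
governed by a harmonic sum. We prove that no estimator is almost surely
consistent under~\eqref{eq:fclt}. We also prove that batch means, and all
estimators that discard a fixed initial fraction of the sample, fail even in
probability.

We then leave the Gaussian setting. For ergodic scaling limits we characterize
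the parameters that can be estimated, and we construct confidence intervals
that use neither the rate nor the limit law. Subsampling achieves the latter
under independence or mixing (Bertail et al., 1999) and for particular
stationary long-memory models (Hall et al., 1998; Bai et al., 2016; Bai and
Taqqu, 2017). Our conditions concern the limit only.

Section~2 treats estimation of $\sigma$, and Section~3 the resulting inference.
Section~4 considers general limits, Section~5 applies the results to critical
count processes, and Section~6 concludes. The Appendix contains the proofs.

\section{Inverse-time weighted estimation}

Write $k^{(i)}:=\lfloor k/2^i\rfloor$, so that
$(k^{(i)})^{(j)}=k^{(i+j)}$. Put $H_n:=\sum_{k=2}^nk^{-1}\sim\log n$, and let
$z_p$ be the $p$-quantile of the standard normal law.

\subsection{The weighted median estimator}

We need only the following consequence of~\eqref{eq:fclt}: for every $m\geq0$,
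\begin{equation}
\bigl(\sqrt n\,(\hth_{n^{(i)}}-\theta)/\sigma\bigr)_{0\leq i\leq m}
\D\bigl(2^iW_{2^{-i}}\bigr)_{0\leq i\leq m}.
\label{eq:fdd}
\end{equation}
We say that \eqref{eq:fdd} holds uniformly over a class of laws if, for each
$m$, the Prokhorov distance between its two sides tends to zero uniformly over
the class. The values of $\theta$ and $\sigma$ may vary within the class.

For $k\geq2$, compare the estimate at time $k$ with the one at half that time:
\[
D_k:=\frac{\hth_{k^{(1)}}-\hth_k}{(1/k^{(1)}-1/k)^{1/2}}.
\]
Our estimator is the rescaled inverse-time weighted median of $|D_k|$,
\begin{equation}
\hs_n:=\frac1{z_{3/4}}\inf\Bigl\{x\geq0:
\frac1{H_n}\sum_{k=2}^n\frac{\one\{|D_k|\leq x\}}k\geq\frac12\Bigr\}.
\label{eq:estimator}
\end{equation}
A median is used because \eqref{eq:fclt} gives no control of moments.

\begin{theorem}[Consistency under the invariance principle]
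\label{thm:main}
If \eqref{eq:fdd} holds, then $\hs_n\Pto\sigma$. More precisely, for all
$\kappa>1$ and $\eta>0$,
\[
\PP\Bigl\{\max_{n\leq l\leq n^\kappa}|\hs_l/\sigma-1|>\eta\Bigr\}
\longrightarrow0.
\]
The convergence is uniform over every class of laws on which \eqref{eq:fdd}
holds uniformly.
\end{theorem}

Condition~\eqref{eq:fdd} says nothing about the dependence between times whose
ratio diverges, and almost all pairs of terms in~\eqref{eq:estimator} are of
that kind. The proof avoids such pairs. The weights $1/k$ are nearly invariant
under halving of time, so each term may first be replaced by an average over a
fixed number of neighboring scales.

\begin{rem}
There is no conflict with M\"uller (2007). His $n$th model has to be close to
Brownian motion at time scale $n$ only. In a class on which \eqref{eq:fdd}
holds uniformly, every law is close to it at all large time scales. The
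estimator uses no knowledge of the class or of the speed of convergence.
\end{rem}

\begin{rem}
For a vector parameter with nonsingular long-run covariance matrix, apply
\eqref{eq:estimator} to the coordinates and to their pairwise sums.
Polarization then gives a consistent estimator of the matrix.
\end{rem}

\subsection{Minimax rates}
\label{sec:rates}

For the rest of this section, $\hth_k=S_k/k$. Let
$\varepsilon=(\varepsilon_k)_{k\geq1}$ be nonincreasing, with
$\varepsilon_1=1$, $\varepsilon_k\to0$ and $k\varepsilon_k^2$ nondecreasing.
Let $\mathcal M(\varepsilon)$ consist of the laws of $(X_k)$ that can be coupled
with a Wiener process so that, for some $\theta\in\R$ and $\sigma\in[1,2]$,
\begin{equation}
\lVert S_k-k\theta-\sigma W_k\rVert_{L^2}\leq\varepsilon_k\sqrt k,
\qquad k\geq1.
\label{eq:coupling}
\end{equation}
Define
\[
I_n(\delta):=\sum_{k\leq n:\ \varepsilon_k\leq\delta}\frac1{k\varepsilon_k^2},
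\qquad
r_n:=\min\{\delta>0:\delta^4I_n(\delta)\geq1\}.
\]
The minimum exists because $I_n$ is nondecreasing and right-continuous, and
$\varepsilon_n\leq r_n\leq1$. Divergence of the harmonic series gives
$r_n\to0$.

\begin{theorem}[Minimax risk]
\label{thm:minimax}
For every such $\varepsilon$ and every $n\geq1$,
\[
\frac{r_n}{16}\leq
\inf_{\check\sigma_n}\ \sup_{\mathcal M(\varepsilon)}
\E|\check\sigma_n-\sigma|\leq16\,r_n,
\]
where the infimum is over all measurable functions of $X_1,\ldots,X_n$. If
$\eta\in(0,1)$ and $\check\sigma_n$ depends only on $(X_k)_{\eta n<k\leq n}$,
its maximal risk is at least $\eta^{1/4}\varepsilon_n^{1/2}/16$.
\end{theorem}

The optimal estimator places contrasts near time $k$ with density proportional
to $1/(k\varepsilon_k^2)$. This is inverse-time weighting whenever
$\varepsilon_k$ is nearly constant. Table~\ref{tab:rates} evaluates the bounds.
When the approximation improves only logarithmically, the early observations
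change the rate.

\begin{table}[ht]
\centering
\caption{Orders of the bounds in Theorem~\ref{thm:minimax}.}
\label{tab:rates}
\begin{tabular}{lll}
\toprule
Order of $\varepsilon_k$ & Minimax risk & Lower bound without early data\\
\midrule
$k^{-\lambda}$, $0<\lambda\leq1/2$ & $n^{-\lambda/2}$ & $n^{-\lambda/2}$\\
$(\log k)^{-a}$, $a\geq1/2$ & $(\log n)^{-(1+2a)/4}$ & $(\log n)^{-a/2}$\\
$(\log k)^{-a}$, $0<a\leq1/2$ & $(\log n)^{-a}$ & $(\log n)^{-a/2}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Rates without knowledge of the accuracy}

The estimator behind Theorem~\ref{thm:minimax} depends on $\varepsilon$. We now
consider two that do not. The first is the least-squares counterpart
of~\eqref{eq:estimator}. The second safeguards an arbitrary estimator
$\check\sigma_n$, such as a kernel estimator:
\[
\widetilde\sigma_n:=\Bigl(\frac1{H_n}\sum_{k=2}^n\frac{D_k^2}k\Bigr)^{1/2},
\qquad
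\sigma_n^*:=\begin{cases}
\check\sigma_n,&|\check\sigma_n-\hs_n|\leq H_n^{-1/4}\hs_n,\\
\hs_n,&\text{otherwise}.
\end{cases}
\]

\begin{proposition}[Tuning-free and safeguarded estimators]
\label{prop:safe}
(a) For an absolute constant $C$ and all $n\geq2$,
\[
\sup_{\mathcal M(\varepsilon)}\E|\widetilde\sigma_n-\sigma|
\leq CH_n^{-1/2}\Bigl(1+\sum_{k=2}^n\frac{\varepsilon_k^2}k\Bigr)^{1/2}.
\]
(b) Theorem~\ref{thm:main} holds with $\sigma_n^*$ in place of $\hs_n$. Suppose
that the law belongs to $\mathcal M(\varepsilon)$ with
$\sum_k\varepsilon_k^2/k<\infty$, and that
$\check\sigma_n-\sigma=\op(H_n^{-1/4})$. Then
$\PP(\sigma_n^*=\check\sigma_n)\to1$.
\end{proposition}

By part~(a), $\widetilde\sigma_n$ attains the minimax rate simultaneously for
all $\varepsilon_k\asymp(\log k)^{-a}$ with $a<1/2$. By part~(b), a
conventional estimator can be made consistent under~\eqref{eq:fclt} while
keeping its polynomial rate and limit law in regular models.

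\subsection{Limits to consistency}

The next proposition shows that the mode of convergence in
Theorem~\ref{thm:main} cannot be made almost sure, and that two standard
constructions do not solve the problem. The batch-means estimator with $a_n$
batches, $2\leq a_n\leq n$, is the sample standard deviation of
$(S_{ib}-S_{(i-1)b})/\sqrt b$, $1\leq i\leq a_n$, where
$b:=\lfloor n/a_n\rfloor$.

\begin{proposition}[Impossibility results]
\label{prop:impossible}
(a) No estimator converges to $\sigma$ almost surely for every sequence
satisfying~\eqref{eq:fclt}.

(b) Let $\check\sigma_n\Pto1$ for independent standard normal observations.
Suppose that $\check\sigma_n$ depends only on $(X_k)_{\eta n<k\leq n}$ for a
fixed $\eta\in(0,1)$, or that it is a batch-means estimator with deterministic
$a_n$. Then $\check\sigma_n\Pto1$ for some Gaussian sequence
satisfying~\eqref{eq:fclt} with $\sigma=1/2$.
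\end{proposition}

Part~(b) adapts M\"uller's device of perturbing a slowly growing number of
Gaussian coordinates to a single sequence.

\section{Inference under the invariance principle}

Fix $\gamma\in(0,1)$ and put $z:=z_{1-\gamma/2}$. To obtain an interval of
prescribed half-width $h\in(0,1)$, stop sampling at
\[
\nu_h:=\inf\{n\geq1/h:\ z\hs_n\leq h\sqrt n\}.
\]
The event $\{\nu_h=\infty\}$ is counted as a failure to cover.

\begin{coro}[Gaussian and fixed-width intervals]
\label{cor:intervals}
Under~\eqref{eq:fdd}, the interval $[\hth_n\pm z\hs_n/\sqrt n]$ covers $\theta$
with probability tending to $1-\gamma$, uniformly over every class on which
\eqref{eq:fdd} holds uniformly. Under~\eqref{eq:fclt}, as $h\downarrow0$,
\[
\frac{\nu_h}{(z\sigma/h)^2}\Pto1,
\qquad
\PP\{|\hth_{\nu_h}-\theta|\leq h\}\longrightarrow1-\gamma.
\]
\end{coro}

To first order, the interval length and the run length are those of an analyst
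who knows $\sigma$. The stopping argument is that of Glynn and Whitt (1992);
Theorem~\ref{thm:main} removes the need for their separate hypothesis on the
variance estimator.

\section{Estimation and inference for general limits}

Let $(T_k)_{k\geq1}$ be random vectors in $\R^d$, and put $T_0:=0$. We say that
$(T_k)$ has \emph{dyadic limit} $Q$ if, for every $m\geq0$,
\[
(T_n,T_{n^{(1)}},\ldots,T_{n^{(m)}})\D(U_0,U_1,\ldots,U_m),
\]
where $(U_i)_{i\geq0}$ has law $Q$. Replacing $n$ by $n^{(1)}$ shows that $Q$
is stationary. We shall assume that it is ergodic.

\begin{rem}
\label{rem:ergodic}
Suppose that $(Y_{\lfloor nt\rfloor}/c_n)_{t>0}$ converges to $Z$ in
finite-dimensional distributions, with $c_n$ regularly varying of index $\rho$.
Then $T_k=Y_k/c_k$ has dyadic limit $U_i=2^{i\rho}Z_{2^{-i}}$. Two criteria give
ergodicity. First, the tail $\sigma$-field of $(U_i)$ lies in the germ
$\sigma$-field of $Z$ at zero. By Blumenthal's law, this is trivial for a
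Feller process started from a point, and for its integral. Second, let $Z$ be a
single or multiple integral of a homogeneous kernel against a two-sided
Brownian or strictly stable motion. The rescaled noises on the sets
$2^{-i-1}<|u|\leq2^{-i}$, $i\in\mathbb Z$, are i.i.d., and $(U_i)$ is a
stationary function of them. This covers fractional Brownian motion, Hermite
processes and linear fractional stable motion.
\end{rem}

\subsection{Estimable features of the limit}

The following theorem describes exactly what one trajectory reveals when
nothing but the limit theorem is assumed.

\begin{theorem}[Characterization of estimable parameters]
\label{thm:characterization}
Let $\mathcal Q$ be a set of stationary ergodic laws on $(\R^d)^{\mathbb Z_+}$,
and let $\varphi:\mathcal Q\to\R$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are measurable functions $\widehat\varphi_n$ such that
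$\widehat\varphi_n(T_1,\ldots,T_n)\Pto\varphi(Q)$ for every sequence $(T_k)$
with a dyadic limit $Q\in\mathcal Q$.
\item[(ii)] The map $\varphi$ is continuous on $\mathcal Q$ for weak
convergence.
\end{enumerate}
\end{theorem}

For example, $\sigma$ is estimable under~\eqref{eq:fdd}, whereas the indicator
of $\{\sigma=1\}$ is not estimable from sequences with the corresponding dyadic
limits.

\subsection{Intervals with unknown rate and unknown limit law}

Let $V_k\geq0$ be a normalizer computed from the first $k$ observations, and
set any ratio with denominator zero equal to zero. Define
\[
\widehat F_n(x):=\frac1{H_n}\sum_{k=2}^n\frac1k
\one\Bigl\{\frac{\hth_k-\hth_n}{V_k}\leq x\Bigr\},
\qquad
\widehat q_n(p):=\inf\{x:\widehat F_n(x)\geq p\},
\]
and
\[
C_n:=\bigl[\hth_n-V_n\widehat q_n(1-\gamma/2),\
\hth_n-V_n\widehat q_n(\gamma/2)\bigr].
\]

\begin{theorem}[Asymptotically exact intervals]
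\label{thm:general}
Let $\tau_k>0$ be regularly varying with positive index. Suppose that
$(\tau_k(\hth_k-\theta),\tau_kV_k)$ has an ergodic dyadic limit whose first
term $(Y,V)$ satisfies $V>0$ almost surely. Suppose also that $Y/V$ has a
continuous distribution function $F$. Then
\[
\sup_x|\widehat F_n(x)-F(x)|\Pto0,
\qquad
\PP(\theta\in C_n)\longrightarrow1-\gamma,
\]
and $C_n$ has length $\Op(1/\tau_n)$.
\end{theorem}

If the rate is known, take $V_k=1/\tau_k$. Otherwise one may take
$V_k=|\hth_k-\hth_{k^{(1)}}|$. The joint dyadic limit is then a stationary
function of that of $\tau_k(\hth_k-\theta)$ and inherits its ergodicity. The
limit $Y$ need not be centered, symmetric or integrable.

\section{Application to critical count processes}

Let $N_k$ be the number of events recorded up to time $k$. Many critical models
satisfy, in finite-dimensional distributions,
\begin{equation}
(n^{-2}N_{\lfloor nt\rfloor})_{t>0}\D
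\Bigl(\int_0^t\mathcal X_u\,du\Bigr)_{t>0},
\qquad
d\mathcal X_t=g\,dt+s\sqrt{\mathcal X_t}\,dW_t,\quad\mathcal X_0=0,
\label{eq:cir}
\end{equation}
with $g,s>0$. The unit-root INAR(2) process of Lu and Isp\'any (2026) is one
example (Barczy et al., 2011).

\begin{coro}[Model-free estimation at criticality]
\label{cor:counts}
There is one estimator, based on $N_1,\ldots,N_n$, that converges in
probability to $(g,s)$ for every process satisfying~\eqref{eq:cir}.
\end{coro}

For the Poisson INGARCH(1,1) model with conditional mean
$\lambda_k=\omega+\alpha X_{k-1}+(1-\alpha)\lambda_{k-1}$, the diffusion limit
of Michel (2020) has $(g,s)=(\omega,\alpha)$. The corollary thus supplies a
consistent intercept estimator, which Lu (2026) left for future work. For a
Hawkes process with baseline $\mu$ and a kernel of mass one and finite mean
$m$, the limit of Horst and Xu (2024) has $(g,s)=(\mu/m,1/m)$. The baseline
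$\mu=g/s$ is therefore estimable from binned counts with the kernel left
unspecified.

\section{Conclusion}

For a single sequence, the invariance principle is by itself enough to estimate
the long-run variance consistently. Inverse-time weights achieve this because
they pool all the time scales at which the principle applies. The same weights
recover every continuous feature of an ergodic scaling limit.

The results have two limitations. Convergence under~\eqref{eq:fclt} alone can
be arbitrarily slow, as Theorem~\ref{thm:minimax} shows, and we offer no
evidence on coverage in samples of practical size. In addition,
Theorems~\ref{thm:characterization} and~\ref{thm:general} assume an ergodic
limit. We leave the nonergodic case open.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Andrews, D. W. K. (1991). Heteroskedasticity and autocorrelation
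consistent covariance matrix estimation. \emph{Econometrica} 59.
\item Bai, S. and Taqqu, M. S. (2017). On the validity of resampling methods
under long memory. \emph{Ann. Statist.} 45.
\item Bai, S., Taqqu, M. S. and Zhang, T. (2016). A unified approach to
self-normalized block sampling. \emph{Stochastic Process. Appl.} 126.
\item Barczy, M., Isp\'any, M. and Pap, G. (2011). Asymptotic behavior of
unstable INAR($p$) processes. \emph{Stochastic Process. Appl.} 121.
\item Bertail, P., Politis, D. N. and Romano, J. P. (1999). On subsampling
estimators with unknown rate of convergence. \emph{J. Amer. Statist. Assoc.} 94.
\item Brosamler, G. A. (1988). An almost everywhere central limit theorem.
\emph{Math. Proc. Cambridge Philos. Soc.} 104.
\item Carlstein, E. (1986). The use of subseries values for estimating the
variance of a general statistic from a stationary sequence.
\emph{Ann. Statist.} 14.
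\item Damerdji, H. (1994). Strong consistency of the variance estimator in
steady-state simulation output analysis. \emph{Math. Oper. Res.} 19.
\item Denker, M. and Tabacu, L. (2015). Logarithmic quantile estimation for
rank statistics. \emph{J. Stat. Theory Pract.} 9.
\item Flegal, J. M. and Jones, G. L. (2010). Batch means and spectral variance
estimators in Markov chain Monte Carlo. \emph{Ann. Statist.} 38.
\item Glynn, P. W. and Iglehart, D. L. (1990). Simulation output analysis using
standardized time series. \emph{Math. Oper. Res.} 15.
\item Glynn, P. W. and Whitt, W. (1992). The asymptotic validity of sequential
stopping rules for stochastic simulations. \emph{Ann. Appl. Probab.} 2.
\item Hall, P., Jing, B.-Y. and Lahiri, S. N. (1998). On the sampling window
method for long-range dependent data. \emph{Statist. Sinica} 8.
\item Horst, U. and Xu, W. (2024). Functional limit theorems for Hawkes
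processes. arXiv:2401.11495.
\item Kiefer, N. M., Vogelsang, T. J. and Bunzel, H. (2000). Simple robust
testing of regression hypotheses. \emph{Econometrica} 68.
\item Lacey, M. T. and Philipp, W. (1990). A note on the almost sure central
limit theorem. \emph{Statist. Probab. Lett.} 9.
\item Lee, S., Liao, Y., Seo, M. H. and Shin, Y. (2022). Fast and robust online
inference with stochastic gradient descent via random scaling.
\emph{Proc. AAAI} 36.
\item Lu, Y. (2026). Estimation of the intercept parameter in integrated
Galton--Watson processes. arXiv:2601.06317.
\item Lu, Y. and Isp\'any, M. (2026). Consistent intercept estimation and
inference for unit-root INAR(2) processes. arXiv:2609.23339.
\item Michel, J. (2020). The limiting distribution of a non-stationary integer
valued GARCH(1,1) process. \emph{J. Time Series Anal.} 41.
\item M\"uller, U. K. (2007). A theory of robust long-run variance estimation.
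\emph{J. Econometrics} 141.
\item Newey, W. K. and West, K. D. (1987). A simple, positive semi-definite,
heteroskedasticity and autocorrelation consistent covariance matrix.
\emph{Econometrica} 55.
\item Ornstein, D. S. and Weiss, B. (1990). How sampling reveals a process.
\emph{Ann. Probab.} 18.
\item Peligrad, M. and Shao, Q.-M. (1994). Self-normalized central limit
theorem for sums of weakly dependent random variables.
\emph{J. Theoret. Probab.} 7.
\item Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions
based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22.
\item Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian
Motion}, 3rd ed. Springer.
\item Schatte, P. (1988). On strong versions of the central limit theorem.
\emph{Math. Nachr.} 137.
\item Schruben, L. (1983). Confidence interval estimation using standardized
time series. \emph{Oper. Res.} 31.
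\item Shao, X. (2010). A self-normalized approach to confidence interval
construction in time series. \emph{J. R. Stat. Soc. B} 72.
\item Thangavelu, K. (2005). \emph{Quantile Estimation Based on the Almost Sure
Central Limit Theorem}. Ph.D. thesis, University of G\"ottingen.
\end{list}}

\appendix
\numberwithin{equation}{section}

\section{Preliminary results}

The first lemma passes from a fixed number of scales to all of them. It
combines the blocking argument familiar from the mean ergodic theorem with the
near invariance of inverse-time weights.

\begin{lemma}[Averaging over scales]
\label{lem:average}
Let $(\xi_k)_{k\geq2}$ be random variables with $|\xi_k|\leq1$, whose joint law
ranges over a class $\mathcal M$. Put $\xi_0=\xi_1=0$ and
$A_{k,m}:=m^{-1}\sum_{i=0}^{m-1}\xi_{k^{(i)}}$. If
\begin{equation}
\lim_{m\to\infty}\limsup_{k\to\infty}\ \sup_{\mathcal M}\E|A_{k,m}|=0,
\label{eq:local}
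\end{equation}
then, for every $\kappa>1$,
\[
\sup_{\mathcal M}\ \E\max_{n\leq l\leq n^\kappa}
\Bigl|\frac1{H_l}\sum_{k=2}^l\frac{\xi_k}k\Bigr|\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Let $|x_k|\leq1$ and $x_0=x_1=0$. Then
$\sum_{k=2}^nx_{k^{(1)}}/k=\sum_{l=2}^nw_lx_l$, where $w_l$ is the sum of $1/k$
over those $k\in\{2l,2l+1\}$ with $k\leq n$. We have $0\leq w_l\leq1/l$ and
$\sum_{l=2}^nw_l=\sum_{k=4}^n1/k\geq H_n-1$. Hence
\[
\Bigl|\sum_{k=2}^n\frac{x_k}k-\sum_{k=2}^n\frac{x_{k^{(1)}}}k\Bigr|
\leq\sum_{l=2}^n\Bigl(\frac1l-w_l\Bigr)\leq1.
\]
Apply this to $x_k=\xi_{k^{(i)}}$ for $i=0,1,\ldots$ in turn, and average. With
$\Gamma_n:=\sum_{k=2}^n\xi_k/k$, we obtain
\[
|\Gamma_n|\leq m+\sum_{k=2}^n\frac{|A_{k,m}|}k.
\]
Take expectations, divide by $H_n$, and let $n\to\infty$ and then $m\to\infty$.
By~\eqref{eq:local}, $\sup_{\mathcal M}\E|\Gamma_n|=\mathrm o(\log n)$.

Now fix an integer $M$ and put $l_j:=\lfloor n^{1+j(\kappa-1)/M}\rfloor$ for
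$0\leq j\leq M$. Since $|\Gamma_l-\Gamma_{l_j}|\leq H_{l_{j+1}}-H_{l_j}$ for
$l_j\leq l\leq l_{j+1}$,
\[
\E\max_{n\leq l\leq n^\kappa}|\Gamma_l|
\leq\sum_{j=0}^M\E|\Gamma_{l_j}|+\frac{\kappa-1}M\log n+\mathrm O(1).
\]
Divide by $H_n\leq H_l$, and let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{lemma}[Weighted law of large numbers]
\label{lem:lln}
Let $(T_k)$ have an ergodic dyadic limit $(U_i)$. Let $f$ be bounded,
measurable and almost surely continuous at $(U_0,\ldots,U_r)$. Then
\[
\frac1{H_n}\sum_{k=2}^n\frac{f(T_k,\ldots,T_{k^{(r)}})}k
\xrightarrow{L^1}\E f(U_0,\ldots,U_r).
\]
\end{lemma}

\begin{proof}
After centering and scaling, assume $\E f(U_0,\ldots,U_r)=0$ and $|f|\leq1$.
Take $\xi_k=f(T_k,\ldots,T_{k^{(r)}})$. By stationarity and the continuous
mapping theorem,
\[
\lim_{k\to\infty}\E|A_{k,m}|
=\E\Bigl|\frac1m\sum_{i=0}^{m-1}f(U_i,\ldots,U_{i+r})\Bigr|.
\]
The right-hand side tends to zero by the mean ergodic theorem, so
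Lemma~\ref{lem:average} applies.
\end{proof}

The lower bounds use the following construction. Let $G$ be a grid of integers
$0=t_0<t_1<\cdots$, and call the intervals $(t_i,t_{i+1}]$ its cells. Let $W^G$
be the linear interpolation of $W$ on $G$. For $c>0$, put
\begin{equation}
S_k^{G,c}:=cW_k^G+(W_k-W_k^G)=cW_k+(1-c)(W_k-W_k^G).
\label{eq:perturbation}
\end{equation}
The process $W-W^G$ consists of independent Brownian bridges over the cells and
is independent of $W^G$. Thus $S^{G,c}$ has the same bridges as $W$, while its
independent Gaussian increments over the cells are multiplied by $c$. The
observations $X_k=S_k^{G,c}-S_{k-1}^{G,c}$ in a given time interval are
functions of the bridges and increments of the cells that meet it.

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By time inversion, $B_u:=uW_{1/u}$ is a Wiener process. Since
$k(1/k^{(i+1)}-1/k^{(i)})\to2^i$, condition~\eqref{eq:fdd} gives
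\begin{equation}
(D_{k^{(i)}}/\sigma)_{0\leq i<m}\D
\bigl(2^{-i/2}(B_{2^{i+1}}-B_{2^i})\bigr)_{0\leq i<m}
\qquad\text{as }k\to\infty.
\label{eq:iid}
\end{equation}
The limit has independent standard normal coordinates. If \eqref{eq:fdd} holds
uniformly over $\mathcal M$, then \eqref{eq:iid} remains true when the law is
chosen from $\mathcal M$ separately for each $k$.

Fix $x>0$, let $\Phi$ be the standard normal distribution function, and take
$\xi_k=\one\{|D_k|\leq\sigma x\}-(2\Phi(x)-1)$. Choosing for each $k$ a law that
nearly maximizes $\E|A_{k,m}|$, we deduce from~\eqref{eq:iid} that
\[
\limsup_{k\to\infty}\ \sup_{\mathcal M}\E|A_{k,m}|\leq m^{-1/2}.
\]
Lemma~\ref{lem:average} therefore applies. Use it with $x=(1\pm\eta)z_{3/4}$,
where we may assume $\eta<1$. With probability tending to one uniformly over
$\mathcal M$, and for all $l\in[n,n^\kappa]$, the weighted distribution function
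of $|D_2|,\ldots,|D_l|$ is below $1/2$ at $(1-\eta)\sigma z_{3/4}$ and above
$1/2$ at $(1+\eta)\sigma z_{3/4}$. On this event,
$|\hs_l/\sigma-1|\leq\eta$ for all such $l$.
\end{proof}

\section{Proof of Theorem~\ref{thm:minimax}}

\begin{proof}[Proof of the upper bound]
Put $\delta:=r_n$. If $\delta>1/8$, the constant estimator $1$ has risk at most
$8\delta$. Assume that $\delta\leq1/8$, write $e_j:=\varepsilon_{2^j}$, and let
\[
\mathcal J:=\{j\geq0:\ 2^{j+1}\leq n,\ e_j\leq2\delta\}.
\]
Consider $k\leq n$ with $\varepsilon_k\leq\delta$. Since
$k\varepsilon_k^2\geq1$, we have $k\geq64$. Choose $j$ with
$2^{j+1}\leq k<2^{j+2}$. From $2^je_j^2\leq k\varepsilon_k^2$ we get
$e_j\leq2\varepsilon_k$, so $j\in\mathcal J$. The sum of $1/k$ over one such
range is at most one, and hence
\begin{equation}
\sum_{j\in\mathcal J}\frac4{e_j^2}\geq I_n(\delta)\geq\delta^{-4}.
\label{eq:count}
\end{equation}

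For $j\in\mathcal J$, let $K_j\geq1$ be the largest power of two not exceeding
$4\delta^2/e_j^2$. Then $K_j\leq4\delta^22^j\leq2^{j-4}$. By~\eqref{eq:count},
$K:=\sum_{j\in\mathcal J}K_j\geq\delta^{-2}/2$. Divide $(2^j,2^{j+1}]$ into
$K_j$ intervals $(a,a+2b]$, where $b=2^{j-1}/K_j$ is an integer. On each of
them form the contrast
\[
(S_{a+2b}-2S_{a+b}+S_a)/\sqrt{2b}.
\]
The term in $\theta$ cancels. The intervals are disjoint, so the $K$ contrasts
have the form $\sigma Z_i+R_i$ with independent standard normal $Z_i$.
By~\eqref{eq:coupling}, a contrast from $(2^j,2^{j+1}]$ satisfies
\[
\lVert R_i\rVert_{L^2}\leq\frac{4e_j2^{(j+1)/2}}{(2^j/K_j)^{1/2}}
=4\sqrt2\,e_jK_j^{1/2}\leq8\sqrt2\,\delta.
\]
Let $\check\sigma_n$ be the root mean square of the contrasts. The triangle
inequality in $\R^K$ and $|\sqrt x-1|\leq|x-1|$ give
\[
\E|\check\sigma_n-\sigma|
\leq\sigma\,\E\Bigl|\frac1K\sum_iZ_i^2-1\Bigr|
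+\Bigl(\frac1K\sum_i\E R_i^2\Bigr)^{1/2}
\leq2\sqrt{2/K}+8\sqrt2\,\delta\leq16\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds]
Fix $\delta\in(0,1/4]$. Define a grid $G$ by $t_0=0$ and
\[
t_{i+1}:=\min\{k>t_i:\ \delta^2(k-t_i)>k\varepsilon_k^2\},
\]
which is finite because $\varepsilon_k\to0$. Let $P_0$ be the law of the
observations when $S=W$, and $P_1$ their law when $S=S^{G,1+\delta}$. The
difference $S_k^{G,1+\delta}-(1+\delta)W_k$ vanishes on the grid. For
$t_i<k<t_{i+1}$, its second moment is at most
$\delta^2(k-t_i)\leq k\varepsilon_k^2$. Both laws therefore belong to
$\mathcal M(\varepsilon)$, with $\sigma=1$ and $\sigma=1+\delta$ respectively.

Since $k\varepsilon_k^2$ is nondecreasing, every cell satisfies
\begin{equation}
\delta^2\sum_{t_i<k\leq t_{i+1}}\frac1{k\varepsilon_k^2}
\geq\frac{\delta^2(t_{i+1}-t_i)}{t_{i+1}\varepsilon_{t_{i+1}}^2}>1.
\label{eq:cell}
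\end{equation}
Moreover, $\varepsilon_k<\delta$ for all $k\geq t_1$.

The Kullback--Leibler divergence of $\mathcal N(0,(1+\delta)^2)$ from
$\mathcal N(0,1)$ is $\delta+\delta^2/2-\log(1+\delta)\leq\delta^2$. Suppose
that the observations used by $\check\sigma_n$ lie in $M$ cells, with
$M\delta^2\leq1/2$. By Pinsker's inequality, their laws under $P_0$ and $P_1$
are at total variation distance at most $1/2$. Consequently,
\begin{equation}
\max\bigl\{\E_0|\check\sigma_n-1|,\ \E_1|\check\sigma_n-1-\delta|\bigr\}
\geq\frac\delta2\Bigl(1-\frac12\Bigr)=\frac\delta4.
\label{eq:lecam}
\end{equation}

For the first assertion, take $\delta=r_n/4$. Apply~\eqref{eq:cell} to all
cells meeting $(0,n]$ except the first and the last. This gives
$M\leq2+\delta^2I_n(\delta)$. For every $\delta'\in[\delta,r_n)$ we have
$I_n(\delta)\leq I_n(\delta')<(\delta')^{-4}$, so $I_n(\delta)\leq r_n^{-4}$.
Hence $M\delta^2\leq1/8+1/256$, and \eqref{eq:lecam} gives $r_n/16$.

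For the second assertion, take $\delta=\eta^{1/4}\varepsilon_n^{1/2}/4$.
By~\eqref{eq:cell}, the number of cells meeting $(\eta n,n]$ satisfies
\[
M\leq2+\delta^2\sum_{\eta n<k\leq n}\frac1{k\varepsilon_k^2}
\leq2+\frac{\delta^2}{\eta\varepsilon_n^2}.
\]
Again $M\delta^2\leq1/8+1/256$, and \eqref{eq:lecam} completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:safe}}

\begin{proof}
Under~\eqref{eq:coupling}, write $D_k=\sigma Z_k+R_k$, where $Z_k$ is the
standardized increment of $B_u=uW_{1/u}$ over $[1/k,1/k^{(1)}]$. Since
$1/k^{(1)}-1/k\geq1/(2k^{(1)})$ and $k\leq3k^{(1)}$,
\[
\lVert R_k\rVert_{L^2}\leq2\sqrt2\,\varepsilon_{k^{(1)}}\leq5\varepsilon_k.
\]
The standard normal variables $Z_k$ and $Z_l$ are independent when $l\geq2k$.
As $\sum_{l=k}^{2k-1}1/l\leq1$, every square-integrable $f$ satisfies
\begin{equation}
\Var\Bigl(\frac1{H_n}\sum_{k=2}^n\frac{f(Z_k)}k\Bigr)
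\leq\frac{2\Var f(Z_2)}{H_n}.
\label{eq:variance}
\end{equation}
The triangle inequality for the weighted Euclidean norm gives
\[
|\widetilde\sigma_n-\sigma|\leq
\sigma\Bigl|\frac1{H_n}\sum_{k=2}^n\frac{Z_k^2}k-1\Bigr|
+\Bigl(\frac1{H_n}\sum_{k=2}^n\frac{R_k^2}k\Bigr)^{1/2},
\]
and part~(a) follows on taking expectations.

The first statement of part~(b) follows from
$|\sigma_n^*-\hs_n|\leq H_n^{-1/4}\hs_n$. For the second, fix $c>0$ and put
$h_n:=cH_n^{-1/4}$. By Chebyshev's inequality, the weighted fraction of indices
with $|R_k|>h_n$ has mean $\mathrm O(H_n^{-1}h_n^{-2})=\mathrm o(h_n)$.
By~\eqref{eq:variance}, the weighted fraction with
$\sigma|Z_k|\leq\sigma z_{3/4}\pm h_n$ equals
\[
\frac12\pm\frac{2\Phi'(z_{3/4})}\sigma h_n+\op(h_n).
\]
With probability tending to one, the weighted median of $|D_k|$ is therefore
within $2h_n$ of $\sigma z_{3/4}$. Since $c$ is arbitrary,
$\hs_n-\sigma=\op(H_n^{-1/4})$. Thus
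$\check\sigma_n-\hs_n=\op(H_n^{-1/4})$, which proves the claim.
\end{proof}

\section{Proof of Proposition~\ref{prop:impossible}}

\begin{proof}
(a) Suppose that $\check\sigma_n$ is such an estimator. Let $(Z_k)$ be standard
normal and let $\zeta_j$ be Bernoulli with mean $1/j$, all independent. For
integers $0=n_0<n_1<\cdots$ to be chosen, put
\[
X_k:=(1+\zeta_j)Z_k,\qquad n_{j-1}<k\leq n_j.
\]
Given $n_0,\ldots,n_{j-1}$, let $X^{[j]}$ agree with $X$ up to time $n_{j-1}$
and equal $2Z_k$ afterwards. It satisfies~\eqref{eq:fclt} with $\sigma=2$, so we
can choose $n_j$ with
$\PP\{\check\sigma_{n_j}(X^{[j]})<3/2\}\leq2^{-j}$. When $\zeta_j=1$, the
sequences $X$ and $X^{[j]}$ agree up to time $n_j$. The two Borel--Cantelli
lemmas show that almost surely $\check\sigma_{n_j}(X)\geq3/2$ infinitely often.

On the other hand, $\sum_{k\leq n}(X_k-Z_k)$ is a martingale whose increments
have variances tending to zero. By Doob's inequality, its maximal modulus up to
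time $n$ is $\op(\sqrt n)$. Hence $X$ satisfies~\eqref{eq:fclt} with $\sigma=1$,
a contradiction.

(b) Let $K_j\leq2^j$ be nondecreasing powers of two with $K_j\to\infty$. Let the
cells of $G$ be $(0,1]$ together with $K_j$ equal parts of each
$(2^j,2^{j+1}]$, and take $S=S^{G,1/2}$. The cells meeting $(0,n]$ lie in
$(0,2n]$ and have maximal length $\mathrm o(n)$. Brownian scaling and path
continuity give $\max_{k\leq n}|W_k-W_k^G|=\op(\sqrt n)$.
By~\eqref{eq:perturbation}, $S$ satisfies~\eqref{eq:fclt} with $\sigma=1/2$,
however slowly $K_j$ grows. Put $J:=\lfloor\log_2n\rfloor$.

Suppose first that $\check\sigma_n$ uses only $(X_k)_{\eta n<k\leq n}$. Choose
$h_n\to0$ such that $p_n:=P_0(|\check\sigma_n-1|>h_n)\to0$, where $P_0$ is the
white-noise law. For large $n$, at most $M_n:=(2+\log_2(1/\eta))K_J$ cells meet
$(\eta n,n]$. The density of $\mathcal N(0,1/4)$ is at most twice that of
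$\mathcal N(0,1)$. Hence, under the law of $S$,
\[
\PP(|\check\sigma_n-1|>h_n)\leq2^{M_n}\sup_{l\geq2^J}p_l.
\]
This tends to zero if $K_j$ grows slowly enough.

Now let $\check\sigma_n$ be a batch-means estimator. Under $P_0$ its square is
distributed as $\chi^2_{a_n-1}/(a_n-1)$, so consistency forces $a_n\to\infty$.
The estimator is a seminorm of the path and $S=W-W^G/2$, so
$|\check\sigma_n(S)-\check\sigma_n(W)|\leq\check\sigma_n(W^G)/2$. Apply
Cauchy--Schwarz to every batch but the first. Each cell contributes at most one
to the expected integral below, and $n/b\leq2a_n$, so
\[
(a_n-1)\E\check\sigma_n^2(W^G)
\leq\frac{\E(W_b^G)^2}b+\E\int_b^n\Bigl(\frac{dW_t^G}{dt}\Bigr)^2dt
\leq1+(3+\log_2a_n)K_J.
\]
Choosing $K_j\leq\inf_{l\geq2^j}\sqrt{a_l}$ for large $j$ gives
$\check\sigma_n(W^G)\Pto0$, and hence $\check\sigma_n(S)\Pto1$.
\end{proof}

\section{Proof of Corollary~\ref{cor:intervals}}

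\begin{proof}
The first statement follows from~\eqref{eq:fdd} with $m=0$,
Theorem~\ref{thm:main} and Slutsky's lemma, applied along an arbitrary sequence
of laws in the class.

For the second, put $n_h:=(z\sigma/h)^2$ and fix $\eta\in(0,1)$. Apply
Theorem~\ref{thm:main} with $n=\lceil1/h\rceil$ and $\kappa=3$. With probability
tending to one, $|\hs_l/\sigma-1|\leq\eta$ on $[n,n^3]$. For small $h$ this
implies $(1-\eta)^2n_h\leq\nu_h\leq(1+\eta)^2n_h+1$. Thus $\nu_h/n_h\Pto1$. Now
use~\eqref{eq:fclt} with sample size $\lceil2n_h\rceil$ at the random time
$\nu_h/\lceil2n_h\rceil\Pto1/2$. The limit has continuous paths, so
$\sqrt{\nu_h}(\hth_{\nu_h}-\theta)/\sigma\D\mathcal N(0,1)$. Since
$h\sqrt{\nu_h}/\sigma\Pto z$, the coverage tends to $1-\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:characterization}}

\begin{proof}
Assume (ii). Choose a countable convergence-determining family $(f_j)$ of
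continuous functions on $(\R^d)^{\mathbb Z_+}$, each bounded by one and
depending on finitely many coordinates. Then
$\Delta(Q,Q'):=\sum_{j\geq1}2^{-j}|Qf_j-Q'f_j|$ metrizes weak convergence. Let
$\widehat Q_n$ give mass $1/(kH_n)$ to the sequence $(T_{k^{(i)}})_{i\geq0}$ for
$2\leq k\leq n$. By Lemma~\ref{lem:lln}, $\Delta(\widehat Q_n,Q)\Pto0$.

Fix a dense sequence in $\mathcal Q$. Let $Q_n^*$ be its first member whose
distance from $\widehat Q_n$ is less than
$\inf_{Q'\in\mathcal Q}\Delta(\widehat Q_n,Q')+1/n$. This choice is measurable,
and $\Delta(Q_n^*,Q)\leq2\Delta(\widehat Q_n,Q)+1/n$. By continuity,
$\widehat\varphi_n:=\varphi(Q_n^*)$ satisfies (i).

For the converse we use a diagonal construction of a kind common in the theory
of universal estimation (see Ornstein and Weiss, 1990). Suppose that (i) holds,
that $Q_r\to Q$ in $\mathcal Q$, and that $|\varphi(Q_r)-\varphi(Q)|>2\eta>0$
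for all $r$. Let $(U_i^r)_{i\in\mathbb Z}$ be a two-sided stationary extension
of $Q_r$. Put $L_1=0$. For $r\geq2$, let $L_r$ be uniform on
$\{m_r+1,\ldots,m_r+r\}$, with integers $m_1=0$ and $m_{r+1}\geq m_r+r$ to be
chosen. Take all these objects independent, and define
\[
T_k:=U_{-j}^r\qquad\text{when }j:=\lfloor\log_2k\rfloor
\text{ satisfies }L_r\leq j<L_{r+1}.
\]
Let $T^{[r]}$ be defined in the same way with $L_{r+1}=\infty$. It depends only
on $m_1,\ldots,m_r$. Since
$\lfloor\log_2k^{(i)}\rfloor=\lfloor\log_2k\rfloor-i$ for $k\geq2^i$, it has
dyadic limit $Q_r$. By (i), there is $n_r\geq r$ with
\[
\PP\{|\widehat\varphi_{n_r}(T^{[r]})-\varphi(Q_r)|\leq\eta\}\geq1/2.
\]
Choose $m_{r+1}\geq\max(m_r+r,\log_2n_r)$. Then $T$ and $T^{[r]}$ agree up to
time $n_r$, so $\widehat\varphi_n(T)$ does not converge in probability to
$\varphi(Q)$.

It remains to check that $T$ has dyadic limit $Q$, which contradicts (i). Fix
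$m$ and put $J=\lfloor\log_2n\rfloor$. The $L_r$ have disjoint supports and
atoms of size $1/r$. Hence the probability that some $L_r$ lies in
$\{J-m+1,\ldots,J\}$ tends to zero. Off this event, and given $(L_r)$, the
vector $(T_n,\ldots,T_{n^{(m)}})$ is distributed as the first $m+1$ coordinates
under some $Q_r$. This index satisfies $m_{r+1}+r+1>J$, so it is bounded below
by a deterministic sequence tending to infinity. Since $Q_r\to Q$, the claim
follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Put $R_k:=(\hth_k-\theta)/V_k$, and let $F_n$ be the inverse-time weighted
distribution function of $R_2,\ldots,R_n$. The function
$(y,v)\mapsto\one\{y/v\leq x\}$ is almost surely continuous at $(Y,V)$.
Lemma~\ref{lem:lln} therefore gives $F_n(x)\Pto F(x)$ for every $x$.

Replacing $\theta$ by $\hth_n$ changes $R_k$ by a quantity of modulus
\[
e_{k,n}:=\frac{\tau_k}{\tau_n}\,\frac{\tau_n|\hth_n-\theta|}{\tau_kV_k}.
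\]
Fix $\eta\in(0,1/2)$. By regular variation, $\tau_k/\tau_n\to0$ uniformly over
$n^\eta\leq k\leq n^{1-\eta}$. Also, $\tau_n(\hth_n-\theta)$ is tight and
$\tau_kV_k\D V>0$. Hence, for each $h>0$, $\PP(e_{k,n}>h)\to0$ uniformly over
this range. The other indices carry a fraction $2\eta+\mathrm o(1)$ of the
weight. As $\eta$ is arbitrary, the weighted fraction of indices with
$e_{k,n}>h$ is $\op(1)$. It follows that
\[
F_n(x-h)-\op(1)\leq\widehat F_n(x)\leq F_n(x+h)+\op(1).
\]
Since $F$ is continuous, $\widehat F_n(x)\Pto F(x)$ for every $x$. Monotonicity
makes the convergence uniform in $x$.

For $p\in(0,1)$, we have
$\widehat F_n(\widehat q_n(p)-)\leq p\leq\widehat F_n(\widehat q_n(p))$, so
$F(\widehat q_n(p))\Pto p$. In particular, the quantiles are tight, which gives
the order of the length. On $\{V_n>0\}$, an event with probability tending to
one, $\theta\in C_n$ if and only if
\[
\widehat q_n(\gamma/2)\leq R_n\leq\widehat q_n(1-\gamma/2).
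\]
This event lies between the two events obtained by applying $F$ to all three
terms, with strict and with weak inequalities. Both have probability tending to
$1-\gamma$, because $F(R_n)$ converges in law to the uniform distribution.
\end{proof}

\section{Proof of Corollary~\ref{cor:counts}}

\begin{proof}
The sequence $T_k=N_k/k^2$ has dyadic limit
$U_i=4^i\int_0^{2^{-i}}\mathcal X_u\,du$, which is ergodic by
Remark~\ref{rem:ergodic}. By Theorem~\ref{thm:characterization}, it suffices to
show that $(g,s)$ is a continuous function of the law of $U_0$.

The process $4\mathcal X/s^2$ is a squared-Bessel process of dimension $4g/s^2$
started from zero. For such a process $R$ of dimension $d$,
\[
\E\exp\Bigl(-\frac{b^2}2\int_0^1R_u\,du\Bigr)=(\cosh b)^{-d/2}
\]
(Revuz and Yor, 1999, Chapter~XI, Section~1). Therefore
\[
\psi_{g,s}(\lambda):=-\log\E e^{-\lambda U_0}
=\frac{2g}{s^2}\log\cosh\bigl(s\sqrt{\lambda/2}\bigr).
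\]
We have $\psi_{g,s}(\lambda)\sim g\lambda/2$ as $\lambda\downarrow0$ and
$\psi_{g,s}(\lambda)\sim(g/s)\sqrt{2\lambda}$ as $\lambda\to\infty$. Hence the
law of $U_0$ determines $(g,s)$.

Suppose that the laws with parameters $(g_r,s_r)$ converge weakly to the law
with parameters $(g,s)$. Then $\psi_{g_r,s_r}\to\psi_{g,s}$ pointwise. Take any
subsequence along which $s_r\to s'\in[0,\infty]$. The ratio
$\psi_{g_r,s_r}(\lambda)/\psi_{g_r,s_r}(1)$ tends to $\lambda$ if $s'=0$, and to
$\sqrt\lambda$ if $s'=\infty$. Each case contradicts one of the two asymptotic
relations. Thus $s'\in(0,\infty)$, and convergence at $\lambda=1$ gives
$g_r\to g'\in(0,\infty)$. Then $\psi_{g',s'}=\psi_{g,s}$, so $(g',s')=(g,s)$.
This proves continuity.
\end{proof}

\end{document}
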